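\documentclass[conference]{IEEEtran}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{cite}

\newtheorem{thm}{Theorem}
\newtheorem{defi}{Definition}

\newcommand{\bB}{\mathbf{B}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bP}{\mathbf{\Phi}}

\begin{document}

\title{A Short Proof for the Secrecy Capacity Region of the Degraded Vector Gaussian Broadcast Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A transmitter sends two confidential messages over a degraded vector
Gaussian broadcast channel whose weakest output goes to an
eavesdropper. Bagherikaram, Motahari and Khandani, concurrently with
two other groups, showed that secret superposition of Gaussian codes
attains the capacity region. We give a short and elementary proof of
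this theorem. The converse splits the channel into three observations
with independent noises and reads the optimal covariance matrix off a
single estimation error matrix of the code. It needs no channel
enhancement, entropy power inequality, de Bruijn identity or
single-letter characterization. Apart from the maximum entropy bound,
its only analytic ingredient is a one-dimensional inequality, which we
prove in a few lines.
\end{abstract}

\section{Introduction}
Gaussian codes are optimal for many secure communication problems with
multiple antennas, but the converse proofs tend to be much harder than
the coding schemes. This paper simplifies one such converse.

The wire-tap channel was introduced by Wyner \cite{wyner}, generalized
by Csisz\'ar and K\"orner \cite{ck}, and solved in the scalar Gaussian
case by Leung-Yan-Cheong and Hellman \cite{lh}. Bagherikaram, Motahari
and Khandani \cite[Theorem~3]{bmk} determined the secrecy capacity
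region of the degraded vector Gaussian channel with two legitimate
receivers. The same region was obtained concurrently by Liu, Liu, Poor
and Shamai \cite{llps} and by Ekrem and Ulukus \cite{eu}. The latter
also treat more receivers and nondegraded channels, which we do not.

All three proofs start from the single-letter region of the discrete
memoryless channel. In \cite{bmk,llps}, the Karush-Kuhn-Tucker (KKT)
conditions at a boundary point are used to build an enhanced channel in
the sense of \cite{wss}, and a matrix version of Costa's entropy power
inequality is applied to it. (That inequality requires a commutation
hypothesis \cite{chw}.) Xu and Chen \cite{xc} later proved the extremal
inequality of \cite{llps} without enhancement, using the KKT conditions
and a monotone path motivated by the doubling argument of \cite{gn}.
The simplest earlier proof that we know is that of \cite{eu}. It
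develops conditional matrix forms of the Cram\'er-Rao inequality, the
Fisher information inequality and the de Bruijn identity, and it
integrates the Fisher information along paths of noise covariance
matrices.

The difficulty in these proofs is that a secrecy rate is a difference
of entropies at two noise levels. We write the channel as three
observations with independent noises, so that each difference becomes a
single conditional mutual information across one Gaussian observation.
Such a quantity is bounded above by means of the estimation error
\emph{before} the observation, and below by means of the error
\emph{after} it. The error at the second receiver comes after one
observation and before the next. It therefore gives both bounds that
the converse needs, and no path or optimization problem arises.

The ingredients have earlier sources. The closest work is the proof by
Ekrem and Ulukus \cite{eualt} for the channel without an eavesdropper.
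Our matrix $\bB$ is a block version of a matrix that they define
through Fisher information, and our closing intermediate value argument
is adapted from theirs. They too use the entropy lower bound of Stam
and Dembo \cite{stam,dct}, but together with the de Bruijn path
integral. Theorem~\ref{t2} below is that lower bound, rewritten in
terms of estimation error and paired with the maximum entropy bound, as
is done for the CEO problem in \cite{euceo,uaz}. Our proof of it is a
one-dimensional version of the transport arguments of
\cite{ce,rioul}. Splitting a Gaussian channel into increments is
familiar from \cite{gsv}, and rates conditioned on the eavesdropper's
output appear in \cite{eu}. Our contribution is the observation that
these two bounds, applied to the increments, already give the whole
converse.

Section II fixes the model. Section III contains the complete proof,
including achievability, and Section IV concludes.

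\section{Preliminaries}
Logarithms are natural, $|\cdot|$ is the determinant, and $\preceq$ is
the positive semi-definite order. Over $n$ uses, the Secure Aligned
Degraded MIMO Broadcast Channel (SADBC) of \cite{bmk} maps a real
$t\times n$ input $X=(\bx_1,\dots,\bx_n)$ to
\begin{equation}\label{model}
Y_1=X+V_1,\quad Y_2=X+V_2,\quad Z=X+V_3 .
\end{equation}
Receiver $k=1,2$ observes $Y_k$, and the eavesdropper observes $Z$. The
noises are independent of the input and the messages. The columns of
$V_k$ are i.i.d.\ $\mathcal{N}(0,\bN_k)$, where
\[
0\prec\bN_1\preceq\bN_2\preceq\bN_3 .
\]
The differences $\bN_{k+1}-\bN_k$ may be singular.

The input has a covariance constraint $\bS\succ0$. One may impose it at
each time, $E[\bx_j\bx_j^\top]\preceq\bS$ for all $j$, or only on
average,
\begin{equation}\label{cov}
\tfrac1nE[XX^\top]\preceq\bS .
\end{equation}
Our codes meet the first form and our converse uses only the second, so
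the result holds for both.

The messages $W_1,W_2$ are independent, and $W_k$ is uniform on
$\lceil e^{nR_k}\rceil$ values. A code consists of a stochastic encoder
$(W_1,W_2)\mapsto X$ meeting the constraint, and a decoder of $W_k$
from $Y_k$ for each $k$. Let $P_e^{(n)}$ be the probability that at
least one decoder errs.

\begin{defi}\label{d1}
A pair of nonnegative rates $(R_1,R_2)$ is achievable if, for every
$\epsilon>0$ and all large $n$, some code has $P_e^{(n)}\le\epsilon$
and
\begin{align*}
\tfrac1nH(W_k|Z)&\ge R_k-\epsilon,\qquad k=1,2,\\
\tfrac1nH(W_1,W_2|Z)&\ge R_1+R_2-\epsilon .
\end{align*}
The capacity region $\mathcal{C}(\bS,\bN_{1,2,3})$ is the closure of
the set of achievable pairs.
\end{defi}

\begin{defi}
The error matrix of $X$ given an observation $U$ is the $t\times t$
matrix
\[
\bM(U)=\tfrac1nE\big[(X-E[X|U])(X-E[X|U])^\top\big].
\]
\end{defi}
By the orthogonality principle, replacing $E[X|U]$ by any other
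function of $U$ can only increase this matrix in the order $\preceq$.

\section{The Capacity Region of the SADBC}
We first describe the Gaussian rates and show that they are achievable.
We then prove the two estimation bounds and deduce the converse.

For $\bB\succeq0$, put
\[
C_k(\bB)=\tfrac12\log|\bI+\bB\bN_k^{-1}|,
\]
and let $f=C_1-C_2$ and $g=C_2-C_3$. In this notation the region of
\cite{bmk} is as follows.

\begin{defi}
The Gaussian rate region $\mathcal{R}^G(\bS,\bN_{1,2,3})$ is the set of
pairs
\begin{align*}
R_1^G&=f(\bB_1)+g(\bB_1),\\
R_2^G&=g(\bB_1+\bB_2)-g(\bB_1),
\end{align*}
where $\bB_1,\bB_2\succeq0$ and $\bB_1+\bB_2\preceq\bS$.
\end{defi}
This set is compact. To rewrite $f$ and $g$, define
\[
\bD_k=(\bN_k^{-1}-\bN_{k+1}^{-1})^{1/2}\ \ (k=1,2),\quad
\bD_3=\bN_3^{-1/2},
\]
and the Gaussian error matrices
\begin{align}
\bP_k(\bB)&=\bN_k-\bN_k(\bB+\bN_k)^{-1}\bN_k\label{phi}\\
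&=(\bI+\bB\bN_k^{-1})^{-1}\bB .\nonumber
\end{align}
The second expression gives
\[
\bI+\bP_k(\bB)(\bN_l^{-1}-\bN_k^{-1})
=(\bI+\bB\bN_k^{-1})^{-1}(\bI+\bB\bN_l^{-1}).
\]
Taking determinants for $(k,l)=(2,1),(2,3),(3,2)$, we get
\begin{align}
f(\bB)&=\tfrac12\log|\bI+\bD_1\bP_2(\bB)\bD_1|,\label{id1}\\
g(\bB)&=-\tfrac12\log|\bI-\bD_2\bP_2(\bB)\bD_2|,\label{id2}\\
g(\bB)&=\tfrac12\log|\bI+\bD_2\bP_3(\bB)\bD_2|.\label{id3}
\end{align}
By (\ref{phi}), each $\bP_k$ is nondecreasing in the order $\preceq$.
Hence $f$ and $g$ are nondecreasing. They are also continuous and
vanish at $0$.

Achievability uses the secret superposition scheme of \cite{bmk}. We
include the standard analysis for completeness. It relies on Shannon's
random coding theorem \cite{ct} in the following form. Suppose that all
columns of all codewords are drawn i.i.d.\ $\mathcal{N}(0,\bB)$, and
that a uniformly chosen codeword is observed in independent additive
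noise with i.i.d.\ $\mathcal{N}(0,\bN)$ columns, $\bN\succ0$. If the
rate is below $\frac12\log(|\bB+\bN|/|\bN|)$, then the decoding error
probability, averaged over codebooks, tends to zero.

\begin{thm}\label{t1}
$\mathcal{R}^G(\bS,\bN_{1,2,3})\subseteq\mathcal{C}(\bS,\bN_{1,2,3})$.
\end{thm}
\begin{IEEEproof}
By scaling and continuity, we may assume $\bB_1+\bB_2\prec\bS$. Put
\[
r_{1,k}=C_k(\bB_1),\quad r_{2,k}=C_k(\bB_1+\bB_2)-C_k(\bB_1).
\]
Then $R_l^G=r_{l,l}-r_{l,3}$, and $r_{2,1}\ge r_{2,2}$ because $f$ is
nondecreasing. Fix $\eta\in(0,1)$. In layer $l=1,2$, give each of the
$\lceil e^{nR_l^G}\rceil$ messages a bin of
$\lceil e^{n(1-\eta)r_{l,3}}\rceil$ independent codewords with i.i.d.\
$\mathcal{N}(0,\bB_l)$ columns. The encoder picks a uniform index $J_l$
in the bin of $W_l$ and sends the sum of the two chosen codewords.
Write $W=(W_1,W_2)$ and $J=(J_1,J_2)$, and let $\mathcal{K}$ denote the
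codebook.

If $\bB_l=0$, layer $l$ is a single zero codeword and needs no
decoding. Otherwise $r_{l,3}>0$, so the layer has rate below $r_{l,l}$
and each bin has rate below $r_{l,3}$. Decode layer 2 with layer 1
treated as Gaussian noise, subtract it, and then decode layer 1. By the
random coding theorem, receiver 2 recovers layer 2, receiver 1 recovers
both layers, and $J$ can be recovered from $(W,Z)$, all with vanishing
average error probability. Fano's inequality now gives
\begin{align*}
I(W;Z|\mathcal{K})
&=I(W,J;Z|\mathcal{K})-H(J)+H(J|W,Z,\mathcal{K})\\
&\le h(Z)-h(V_3)-H(J)+o(n)\\
&\le n\eta\,C_3(\bB_1+\bB_2)+o(n).
\end{align*}
By Markov's inequality, with probability at least $1/2$ the codebook
satisfies $P_e^{(n)}+\frac1nI(W;Z)\le2\eta C_3(\bS)+o(1)$.

Each nonzero layer has exponentially many independent codewords. Apply
Chebyshev's inequality to the empirical first and second moments of
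their $j$th columns, and take a union bound over $j\le n$. This shows
that $E[\bx_j\bx_j^\top|\mathcal{K}]\to\bB_1+\bB_2\prec\bS$ in
probability, uniformly in $j$. So, for large $n$, one of the codebooks
above also meets the input constraint. Since $\eta$ is arbitrary and
$I(W_k;Z)\le I(W;Z)$, Definition~\ref{d1} is satisfied.
\end{IEEEproof}

The next theorem bounds the information carried by a Gaussian
observation in terms of the errors before and after it.

\begin{thm}\label{t2}
Let $X$ be a $t\times n$ random matrix with finite second moments, and
let $\bD$ be a fixed $t\times t$ matrix. Let $T=\bD X+G$, where $G$ has
i.i.d.\ $\mathcal{N}(0,1)$ entries and is independent of $(X,U)$. Then
\begin{align}
\tfrac1nI(X;T|U)&\le\tfrac12\log|\bI+\bD\,\bM(U)\,\bD^\top|,\label{up}\\
\tfrac1nI(X;T|U)&\ge-\tfrac12\log|\bI-\bD\,\bM(U,T)\,\bD^\top|.\label{low}
\end{align}
\end{thm}
\begin{IEEEproof}
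We have $I(X;T|U)=h(T|U)-h(G)$. The matrix $\tilde T=T-\bD E[X|U]$
satisfies $h(T|U)\le h(\tilde T)$ and
$\frac1nE[\tilde T\tilde T^\top]=\bI+\bD\bM(U)\bD^\top$. The Gaussian
maximum entropy bound for each column and the concavity of
$\log|\cdot|$ give (\ref{up}). In particular, $h(T|U)$ is finite.

We prove (\ref{low}) first for scalars, with $T=X+G$ and
$m=\bM(U,T)$. The claim is that $m<1$ and
\begin{equation}\label{scalar}
h(T|U)-\tfrac12\log2\pi e\ge-\tfrac12\log(1-m).
\end{equation}
Let $\varphi$ be the standard normal density. The conditional density
$p(y|u)=E[\varphi(y-X)|U=u]$ of $T$ is positive and continuous. Define
$\tau_u(y)$ by matching quantiles:
\[
\int_{-\infty}^{\tau_u(y)}\varphi(s)\,ds=\int_{-\infty}^{y}p(s|u)\,ds .
\]
Then $\tau_u$ is continuously differentiable with $\tau_u'>0$, the
variable $G^*=\tau_U(T)$ is standard normal, and
$p(T|U)=\varphi(G^*)\,\tau_U'(T)$. Gaussian integration by parts in
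$G$, with $(X,U)$ held fixed,\footnote{No growth condition is needed.
For increasing, continuously differentiable $\psi$, Tonelli's theorem
and $\int_{|s|}^\infty y\varphi(y)\,dy=\varphi(s)$ give
$E[\psi'(G)]=E[G(\psi(G)-\psi(0))]=E[G\psi(G)]$. We can then average
over $(X,U)$ because $E|GG^*|\le1$.} gives
\[
\rho:=E[\tau_U'(X+G)]=E[GG^*]\in(0,1].
\]
By Jensen's inequality,
\[
h(T|U)-\tfrac12\log2\pi e=-E[\log\tau_U'(T)]\ge-\log\rho .
\]
On the other hand, $T-\rho G^*$ is an estimate of $X$ from $(U,T)$, so
\[
m\le E[(G-\rho G^*)^2]=1-\rho^2 .
\]
The last two displays prove (\ref{scalar}).

In general, multiplying $T$, $\bD$ and $G$ on the left by an orthogonal
matrix changes neither the hypotheses nor the two sides of (\ref{low}).
We may thus assume that $\bD\bM(U,T)\bD^\top$ is diagonal. Its diagonal
entries are $\lambda_i=\frac1n\sum_jm_{ij}$, where $m_{ij}$ is the
minimum mean square error of $(\bD X)_{ij}$ given $(U,T)$. Let $U_{ij}$
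consist of $U$ and all entries of $T$ except $T_{ij}$. Then $G_{ij}$ is
independent of $(X,U_{ij})$, so (\ref{scalar}) applies to $T_{ij}$
given $U_{ij}$. Hence
\begin{align*}
h(T|U)-h(G)
&\stackrel{(a)}{\ge}\sum_{i,j}\big(h(T_{ij}|U_{ij})-\tfrac12\log2\pi e\big)\\
&\ge-\frac12\sum_{i,j}\log(1-m_{ij})\\
&\stackrel{(b)}{\ge}-\frac n2\sum_i\log(1-\lambda_i),
\end{align*}
where $(a)$ uses the chain rule and the fact that conditioning reduces
entropy, and $(b)$ is Jensen's inequality. This is (\ref{low}).
\end{IEEEproof}

Three applications of these bounds prove the main theorem of
\cite{bmk}.

\begin{thm}\label{t3}
For every SADBC and every $\bS\succ0$,
\[
\mathcal{C}(\bS,\bN_{1,2,3})=\mathcal{R}^G(\bS,\bN_{1,2,3}).
\]
\end{thm}
\begin{IEEEproof}
By Theorem~\ref{t1} and the compactness of $\mathcal{R}^G$, it suffices
to show that every achievable pair $(R_1,R_2)$ lies in
$\mathcal{R}^G$. Take a code as in Definition~\ref{d1}, with
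$\epsilon<1$.

\emph{Step 1: Splitting the channel.} Let
\[
T_k=\bD_kX+G_k,\qquad k=1,2,3,
\]
where the $G_k$ have i.i.d.\ $\mathcal{N}(0,1)$ entries and are
independent of each other and of $(W_1,W_2,X)$. Since
$\sum_{l\ge k}\bD_l^2=\bN_k^{-1}$, the matrix
$\bN_k\sum_{l\ge k}\bD_lT_l$ equals $X$ plus independent noise with
i.i.d.\ $\mathcal{N}(0,\bN_k)$ columns. The equivocations and the error
probability of each decoder depend only on the marginal channels in
(\ref{model}). We may therefore take these three matrices to be $Y_1$,
$Y_2$ and $Z$. Thus $Y_1$ is a function of $(T_1,T_2,T_3)$, $Y_2$ is a
function of $(T_2,T_3)$, and $Z$ is an invertible function of $T_3$.

\emph{Step 2: Choosing the matrix.} Estimate $X$ by $\bL(X+V_k)$, where
$\bL=\bS(\bS+\bN_k)^{-1}$. By (\ref{cov}), the error matrix of this
estimate is at most
$(\bI-\bL)\bS(\bI-\bL)^\top+\bL\bN_k\bL^\top=\bP_k(\bS)$. Hence
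\[
\bM(T_3)\preceq\bP_3(\bS),\quad
\bM^*:=\bM(W_2,T_2,T_3)\preceq\bP_2(\bS).
\]
By (\ref{phi}), it follows that
$\bN_2(\bS+\bN_2)^{-1}\bN_2\preceq\bN_2-\bM^*\preceq\bN_2$. Inverting,
we see that
\[
\bB:=\bN_2(\bN_2-\bM^*)^{-1}\bN_2-\bN_2
\]
satisfies $0\preceq\bB\preceq\bS$ and $\bP_2(\bB)=\bM^*$.
Theorem~\ref{t2} now gives
\begin{align}
a&:=\tfrac1nI(X;T_1|W_2,T_2,T_3)\le f(\bB),\label{a}\\
b&:=\tfrac1nI(X;T_2|W_2,T_3)\ge g(\bB),\label{b}\\
c&:=\tfrac1nI(X;T_2|T_3)\le g(\bS).\label{c}
\end{align}
Here (\ref{a}) is (\ref{up}) with (\ref{id1}), (\ref{b}) is
(\ref{low}) with (\ref{id2}), and (\ref{c}) is (\ref{up}) with
(\ref{id3}).

\emph{Step 3: Bounding the rates.} Given $X$, the observations are
independent of the messages. The chain rule therefore gives
\begin{align*}
I(W_2;T_2|T_3)&=n(c-b),\\
I(W_1;T_1,T_2|W_2,T_3)&\le n(a+b).
\end{align*}
By Fano's inequality, both $H(W_2|T_2,T_3)$ and $H(W_1|T_1,T_2,T_3)$
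are at most $n\delta$, where $\delta=\frac2n+\epsilon(R_1+R_2)$. The
secrecy conditions then yield
\begin{align*}
R_2-\epsilon&\le\tfrac1nH(W_2|T_3)\le c-b+\delta,\\
R_1+R_2-\epsilon&\le\tfrac1nH(W_2|T_3)+\tfrac1nH(W_1|W_2,T_3)\\
&\le c+a+2\delta .
\end{align*}
Insert (\ref{a})--(\ref{c}), and let $\epsilon\to0$ and $n\to\infty$.
The matrices $\bB$ lie in a compact set, and any limit point, again
denoted by $\bB$, satisfies $0\preceq\bB\preceq\bS$ and
\begin{align}
R_2&\le g(\bS)-g(\bB),\label{r2}\\
R_1+R_2&\le g(\bS)+f(\bB).\label{sum}
\end{align}

\emph{Step 4: Matching the rates.} By (\ref{sum}),
$0\le R_1\le f(\bS)+g(\bS)$. Hence some $\bB_1$ on the broken line from
$0$ through $\bB$ to $\bS$ has
\[
R_1=f(\bB_1)+g(\bB_1).
\]
Then $R_2\le g(\bS)-g(\bB_1)$. If $\bB_1\preceq\bB$, this follows from
(\ref{r2}) and $g(\bB_1)\le g(\bB)$. If $\bB_1\succeq\bB$, it follows
from (\ref{sum}) and $f(\bB)\le f(\bB_1)$. By continuity again, some
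$\bB_2=s(\bS-\bB_1)$ with $0\le s\le1$ has
\[
R_2=g(\bB_1+\bB_2)-g(\bB_1).
\]
Thus $(R_1,R_2)\in\mathcal{R}^G(\bS,\bN_{1,2,3})$.
\end{IEEEproof}

\section{Conclusion}
We gave an elementary proof that secret superposition of Gaussian codes
is optimal for the two-receiver degraded vector Gaussian broadcast
channel with an eavesdropper. The converse works directly with the code
and rests on one matrix, the error in estimating the input from the
second receiver's observations and message. This matrix bounds from
below the information that the second receiver has beyond the
eavesdropper, and from above the information that the first receiver
has beyond the second, both given the second message. Singular noise
increments and singular optimal covariance matrices need no separate
treatment in the converse.

\end{document}
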